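\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\gp}{\mathfrak{p}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}

\begin{document}
\title[Convex bodies having no negative curves]
{Real triangles and curved hexagons having no negative curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Whether a space monomial prime has a negative curve is a question about
Laurent polynomials supported in a rational triangle. We study this question
for real triangles and for other convex bodies. In Theorem~\ref{main1} we
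prove, in every characteristic, that there are triangles with algebraically
independent slopes having no curve of non-positive self-intersection. Their
Seshadri constants are irrational over the field generated by the slopes, and
they form a dense $G_\delta$ subset of the part of the parameter space not
covered by the interiors of the diamonds. In Theorem~\ref{main2} we give, in
characteristic $0$, an explicit four-parameter family of convex bodies with
maximal Seshadri constant. It yields a lower bound, close to $\sqrt{abc}$, for
the degrees in the symbolic powers of many space monomial primes. The
existence of a rational triangle with irrational Seshadri constant is not
settled here.
\end{abstract}

\section{Introduction}

Let $K$ be an algebraically closed field and let $a$, $b$, $c$ be pairwise
coprime positive integers. We write $\gp \subset K[x,y,z]$ for the prime ideal
of the curve $(t^a,t^b,t^c)$. An irreducible element of $[\gp^{(n)}]_d$ with
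$d/n<\sqrt{abc}$ is called a negative curve. When $abc$ is not a square, a
negative curve is necessary for finite generation of the symbolic Rees ring of
$\gp$, and in positive characteristic it is also sufficient
(Cutkosky~\cite{Cu}). The criteria of Kurano-Nishida~\cite{KN} and
Inagawa-Kurano~\cite{IK} start from a given negative curve.

Negative curves are expected to be absent for many triples, for instance for
$(9,10,13)$ in characteristic $0$ (see \cite{KM}, \cite{Geo}). The Seshadri
constant of $\pp(a,b,c)$ at a general point would then be irrational, and
Nagata's conjecture for $abc$ points would follow
(Cutkosky-Kurano~\cite{CK}). Nagata's conjecture has now been proved
(\cite{OAI}, see also \cite{Te}), and Laface-Ugaglia~\cite{LU} have found
irrational Seshadri constants on rational surfaces. Those results concern very
general configurations of points, whereas a toric surface with one point of its
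torus has no moduli.

Gonz\'alez-Anaya, Gonz\'alez and Karu~\cite{Geo} considered all triangles at
once. Each curve occupies a region in the space of triangles, called its
diamond, and they conjectured that most of the space outside the known
diamonds carries no curve. In \cite{Non} they found, in characteristic $0$, a
one-parameter family of such triangles. These lie on the boundary of diamonds
of characteristic $2$, and so their Seshadri constants are rational.

We obtain triangles with irrational Seshadri constants by allowing real slopes.
This falls short of the original problem: we do not obtain a rational triangle
of this kind, and the case $(9,10,13)$ remains open.

\vspace{2mm}

We now fix notation and state the results.

For $0\neq f\in K[v^{\pm1},w^{\pm1}]$, let $N(f)\subset\rr^2$ be the Newton
polygon of $f$ and $m(f)$ its order of vanishing at $(1,1)$. For compact convex
sets $P,Q\subset\rr^2$, we put
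\[
(P.Q)=|P+Q|-|P|-|Q| ,
\]
where $|\ \ |$ is the area. Thus $(P.P)=2|P|$. A convex body is a compact
convex set $\Delta$ of positive area. Its {\em Seshadri constant} is
\[
\varepsilon(\Delta)=\inf\left\{ \left. \frac{(N(f).\Delta)}{m(f)}\ \right|\ m(f)>0\right\}.
\]
For a lattice polygon, this is the usual Seshadri constant of the polarized
toric surface at $(1,1)$. We always have
$\varepsilon(\Delta)\le\sqrt{(\Delta.\Delta)}$. We say that an irreducible $f$
is a {\em non-positive curve} for $\Delta$ if
\begin{equation}\label{nonpos}
(N(f).\Delta)\le m(f)\sqrt{(\Delta.\Delta)},
\end{equation}
and a {\em negative curve} if the inequality is strict. For the triangle of
$\pp(a,b,c)$, this agrees with the definition above.

Put $\Sigma=\{\sigma\in\rr^3\mid\sigma_1<\sigma_2<\sigma_3\}$. For
$\sigma\in\Sigma$, let $\Delta_\sigma$ be the triangle whose consecutive edge
vectors, starting at the origin, are
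\[
(\sigma_2-\sigma_3)(1,\sigma_1),\quad
(\sigma_3-\sigma_1)(1,\sigma_2),\quad
(\sigma_1-\sigma_2)(1,\sigma_3).
\]
Its slopes are $\sigma_1$, $\sigma_2$, $\sigma_3$. For an irreducible $f$, the
{\em diamond} $D_f$ is the closed subset of $\Sigma$ on which (\ref{nonpos})
holds with $\Delta=\Delta_\sigma$.

In Section~\ref{sec2} we collect properties of mixed areas, and in
Section~\ref{sec3} we prove the following.

\begin{Theorem}\label{main1}
Let $K$ be of any characteristic, and let $Z\subset\Sigma$ be the complement of
the union of the interiors of all diamonds. Let $Z_0$ be the set of
$\sigma\in\Sigma$ such that
\begin{itemize}
\item[(i)] $\sigma_1$, $\sigma_2$, $\sigma_3$ are algebraically independent
over $\qq$, and
\item[(ii)] there is no non-positive curve for $\Delta_\sigma$.
\end{itemize}
Then $Z_0$ is uncountable, and it is a dense $G_\delta$ subset of $Z$. For
$\sigma\in Z_0$, we have
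\[
\varepsilon(\Delta_\sigma)=
\sqrt{(\sigma_2-\sigma_1)(\sigma_3-\sigma_1)(\sigma_3-\sigma_2)}
\ \notin\ \qq(\sigma_1,\sigma_2,\sigma_3).
\]
\end{Theorem}

The proof combines the fact that diamonds do not overlap, observed in
\cite{Geo} and \cite{Non}, with a theorem of Sierpi\'nski. It produces no
explicit triangle. Our second result is explicit.

Let $\tau_1$, $\tau_2$, $\tau_3$, $\kappa$ be real numbers, put
$\beta=(\tau_1+\tau_2+\tau_3)/2-\kappa/4$, and assume
\begin{equation}\label{range}
0\le\frac{\kappa}{2}\le\tau_i<\beta<1-\frac{\kappa}{2}\qquad(i=1,2,3).
\end{equation}
We define non-decreasing convex functions $G_i$ by
\[
G_i(y)=\tau_iy-\frac{\kappa}{2}\,y(1-y)\quad(y\ge0),\qquad
G_i(y)=0\quad(y\le 0).
\]
Reading indices modulo $3$, we put
\[
H=\left\{u\in\rr^3\ \left|\
\begin{array}{l}
u_1+u_2+u_3=1+2\beta,\\
G_i(u_{i+1}-\beta)\le u_i\le1+\beta\quad(i=1,2,3)
\end{array}\right.\right\},
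\]
and regard $H$ as a convex body in $\rr^2$ with coordinates $(u_1,u_2)$. If
$\kappa=0$, it is a hexagon. If $\kappa>0$, three of its sides are arcs of
parabolas.

\begin{Theorem}\label{main2}
Let $K$ be of characteristic $0$ and assume {\rm (\ref{range})}. Then
\[
\varepsilon(H)=\sqrt{(H.H)}=1+\beta .
\]
In particular, there is no negative curve for $H$.
\end{Theorem}

We prove an inequality for polynomials in two variables in Section~\ref{sec4},
and deduce Theorem~\ref{main2} from it in Section~\ref{sec5}. The case
$\kappa=0$ is an orbifold form of the nefness of the tautological class of a
stable bundle of degree $0$, as in Mumford's example. For general $\kappa$, we
apply a theorem of Berndtsson~\cite{Be} to integrals of Selberg type. The choice
of these integrals is suggested by the work of Ramadas~\cite{Ra} and
Looijenga~\cite{Lo} on unitarity of conformal blocks for $\mathfrak{sl}_2$.

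In Section~\ref{sec6} we return to space monomial primes. If $\gp$ is not a
complete intersection, then by Herzog~\cite{Her} it is generated by the
$2$-minors of a matrix
\begin{equation}\label{matrix}
\begin{pmatrix}x^{r_1}&y^{r_2}&z^{r_3}\\ y^{s_2}&z^{s_3}&x^{s_1}\end{pmatrix}
\end{equation}
with positive exponents.

\begin{Corollary}\label{cor}
Let $K$ be of characteristic $0$, and let $\gp$ be given by
{\rm (\ref{matrix})}. Put $\beta=\frac12\sum_i r_i/s_i$, and assume
$r_i/s_i<\beta<1$ for $i=1,2,3$. If $n>0$ and $[\gp^{(n)}]_d\neq0$, then
\[
\frac{d}{n}\ \ge\ \sqrt{abc}\cdot\sqrt{\frac{1+\beta}{1+\beta+\beta^2}} .
\]
\end{Corollary}

Example~\ref{singer} shows that Theorem~\ref{main2} fails in every positive
characteristic.

\section{Mixed areas and non-positive curves}\label{sec2}

The pairing $(P.Q)$ is symmetric, continuous, monotone, invariant under
translations and linear with respect to Minkowski sums. Let
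$h_P(\nu)=\max_{u\in P}\langle\nu,u\rangle$. If $Q$ is a polygon, then
\begin{equation}\label{support}
(P.Q)=\sum_{e}\ell(e)\,h_P(\nu_e),
\end{equation}
where $e$ runs over the edges of $Q$, $\ell(e)$ is the length and $\nu_e$ is the
outer unit normal vector. Here a segment is a polygon with two opposite edges.

Lattice polygons $P$ and $Q$ define nef divisors $L_P$ and $L_Q$ on any smooth
projective toric surface whose fan refines their normal fans, and
$L_P.L_Q=(P.Q)$. The closure of the curve $f=0$ belongs to $|L_{N(f)}|$. Hence,
if $f$ and $g$ are irreducible and not associated, then
\begin{equation}\label{bezout}
m(f)\,m(g)\le(N(f).N(g)).
\end{equation}

Both $(N(f).\Delta)$ and $m(f)$ are additive on products. So it is enough to use
irreducible polynomials in the definition of $\varepsilon(\Delta)$.

\begin{Lemma}\label{dual}
Let $\Delta$ be a convex body.
\begin{itemize}
\item[(1)] We have $\varepsilon(\Delta)\le\sqrt{(\Delta.\Delta)}$.
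\item[(2)] Suppose that $m(g)\le k\sqrt{(\Delta.\Delta)}$ for every positive
integer $k$ and every $g\neq0$ with $N(g)\subset k\Delta$. Then equality holds
in {\rm (1)}.
\end{itemize}
\end{Lemma}

\begin{proof}
Put $\mu=\sqrt{(\Delta.\Delta)}$.

(1) The set $k\Delta$ contains $(k\mu)^2/2+o(k^2)$ lattice points, and vanishing
to order $m$ imposes $m(m+1)/2$ linear conditions. So there is $g\neq0$ with
$N(g)\subset k\Delta$ and $m(g)\ge k\mu-o(k)$. Since
$(N(g).\Delta)\le k\mu^2$, the assertion follows.

(2) Assume that some $f$, with $P=N(f)$ and $m=m(f)$, satisfies
$(P.\Delta)<m\mu$. For a small rational number $\eta>0$, the two numbers
\begin{gather*}
(\Delta'.\Delta')-\mu'^2+2\eta\bigl(m\mu'-(P.\Delta')\bigr)
+\eta^2\bigl((P.P)-m^2\bigr),\\
(\Delta'.\Delta')-\eta\,(P.\Delta')
\end{gather*}
are positive when $\Delta'=\Delta$ and $\mu'=\mu$. By continuity, they are
positive for some rational polygon $\Delta'\subset\Delta$ and some rational
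number $\mu'>\mu$.

Take a smooth projective toric surface as above for $P$ and $\Delta'$, and blow
up $(1,1)$. Let $E$ be the exceptional curve, and put
\[
M=L_{\Delta'}-\mu'E-\eta\,(L_P-mE).
\]
The two numbers are $M^2$ and $M.L_{\Delta'}$. Since $L_{\Delta'}$ is nef, a
positive multiple of $M$ is effective by the Riemann-Roch theorem. The class
$L_P-mE$ is effective as well. Hence $k(L_{\Delta'}-\mu'E)$ has a non-zero
section for some $k>0$. This section is a Laurent polynomial $g$ with
$N(g)\subset k\Delta$ and $m(g)\ge k\mu'>k\mu$, a contradiction.
\end{proof}

The next proposition tells us where two diamonds can meet.

\begin{Proposition}\label{unique}
Let $\Delta$ be a real triangle with $(\Delta.\Delta)=1$. Suppose that $f$ and
$g$ are non-positive curves for $\Delta$ which are not associated. Then one of
the edge vectors of $\Delta$ belongs to $\qq^2$.
\end{Proposition}

\begin{proof}
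Put $P=N(f)$ and $Q=N(g)$. Let $\Delta_P$ be the triangle circumscribed about
$P$ which has the same outer normal vectors as $\Delta$. It is a translate of
$\rho\Delta$ for some $\rho>0$. In the same way, $\Delta_Q$ is a translate of
$\rho'\Delta$. By (\ref{support}), we have
$\rho=(\Delta_P.\Delta)=(P.\Delta)\le m(f)$, and likewise
$\rho'=(Q.\Delta)\le m(g)$. Together with (\ref{bezout}), this gives
\[
m(f)m(g)\le(P.Q)\le(\Delta_P.Q)=\rho\rho'\le m(f)m(g).
\]
Therefore $\rho=m(f)$, $\rho'=m(g)$ and $(P.Q)=(\Delta_P.Q)$. By
(\ref{support}), the last equality implies
\begin{equation}\label{equalsupport}
h_P(\nu_e)=h_{\Delta_P}(\nu_e)\quad\mbox{for every edge $e$ of $Q$.}
\end{equation}

Let $V$ be a vertex of $\Delta$, and let $V_P$ and $V_Q$ be the corresponding
vertices of $\Delta_P$ and $\Delta_Q$. We claim that $V_P\in P$ or $V_Q\in Q$.
Let $\mathcal{C}$ be the outer normal cone of $\Delta$ at $V$.

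Suppose that $\nu_e$ lies in the interior of $\mathcal{C}$ for some edge $e$ of
$Q$. Then $\langle\nu_e,\ \rangle$ attains its maximum on $\Delta_P$ only at
$V_P$. So $V_P\in P$ by (\ref{equalsupport}).

Suppose that there is no such edge. Then there is a vertex $W$ of $Q$ such that
$h_Q(\nu)=\langle\nu,W\rangle$ for all $\nu\in\mathcal{C}$. Applying this to the
two boundary rays of $\mathcal{C}$, we see that $W$ lies on both edges of
$\Delta_Q$ through $V_Q$. So $V_Q=W\in Q$, and the claim is proved.

Since $\Delta$ has three vertices, we may assume that $P$ contains two vertices
of $\Delta_P$. They are vertices of $P$, and hence lattice points. Their
difference is $m(f)$ times an edge vector of $\Delta$.
\end{proof}

\section{Proof of Theorem~\ref{main1}}\label{sec3}

We use the following theorem of Sierpi\'nski~\cite{Si}: if a compact interval is
the union of countably many pairwise disjoint closed sets, then only one of
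these sets is non-empty.

We call a point of $\Sigma$ {\em generic} if its coordinates are algebraically
independent over $\qq$. A {\em generic segment} is a compact segment in $\Sigma$
of positive length, parallel to a coordinate axis, whose two constant
coordinates are algebraically independent over $\qq$. All but countably many
points of a generic segment are generic.

\begin{Lemma}\label{disjoint}
Let $\sigma$ be a point of a generic segment. Then, up to units, there is at
most one non-positive curve for $\Delta_\sigma$.
\end{Lemma}

\begin{proof}
We have
\begin{equation}\label{area}
(\Delta_\sigma.\Delta_\sigma)
=(\sigma_2-\sigma_1)(\sigma_3-\sigma_1)(\sigma_3-\sigma_2).
\end{equation}
Condition (\ref{nonpos}) is invariant under scaling of $\Delta$. Scale
$\Delta_\sigma$ so that its area is $1/2$. For $\{i,j,k\}=\{1,2,3\}$, the edge
vector of slope $\sigma_k$ becomes $\xi_k(1,\sigma_k)$, where
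\[
\xi_k^2=\frac{|\sigma_i-\sigma_j|}{|\sigma_k-\sigma_i|\,|\sigma_k-\sigma_j|}.
\]
If there are two non-positive curves which are not associated, then $\xi_k$ and
$\sigma_k$ are rational for some $k$ by Proposition~\ref{unique}. Then
$\sigma_i$ and $\sigma_j$ must be the two constant coordinates of the segment.
The relation
\[
\xi_k^2(\sigma_k-\sigma_i)(\sigma_k-\sigma_j)=\pm(\sigma_i-\sigma_j)
\]
contradicts their algebraic independence.
\end{proof}

\begin{Lemma}\label{segment}
Let $I$ be a generic segment. Then either $I$ is contained in a single diamond,
or $I\cap Z_0$ is uncountable.
\end{Lemma}

\begin{proof}
The set $D_f$ depends only on $N(f)$ and $m(f)$, so there are countably many
diamonds. By Lemma~\ref{disjoint}, distinct diamonds meet $I$ in disjoint closed
sets. Suppose that $I\cap Z_0$ is countable. Then only countably many points of
$I$ lie in no diamond. These points, taken one by one, and the sets $D_f\cap I$
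form a countable partition of $I$ into closed sets. By Sierpi\'nski's theorem,
one member of the partition is $I$ itself.
\end{proof}

\noindent
{\it Proof of Theorem~\ref{main1}.}
First we show that $Z_0$ is uncountable. Take a generic point $\sigma$, and put
\[
I_\eta=\{(\sigma_1,s,\sigma_3)\mid\sigma_1+\eta\le s\le\sigma_2\}
\]
for small $\eta>0$. If $Z_0$ is countable, then each $I_\eta$ lies in a diamond
by Lemma~\ref{segment}. By Lemma~\ref{disjoint} applied to $\sigma$, this diamond
$D_f$ does not depend on $\eta$. As $s$ tends to $\sigma_1$, the triangle tends
to a segment $J$ of slope $\sigma_1$ and positive length. Passing to the limit in
(\ref{nonpos}), we get $(N(f).J)=0$. Hence $N(f)$ lies on a line of irrational
slope. Then $f$ is a unit, which is a contradiction.

Clearly $Z_0\subset Z$. The complement of $Z_0$ in $\Sigma$ is a countable union
of diamonds and algebraic hypersurfaces. So $Z_0$ is a $G_\delta$ set.

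Next we prove density. Let $U\subset\Sigma$ be a product of three open intervals
such that $U\cap Z_0=\emptyset$. We have to show $U\cap Z=\emptyset$. Take a
generic point $\sigma\in U$. It lies in some diamond $D_f$. Let $\sigma'\in U$ be
a point such that the six coordinates of $\sigma$ and $\sigma'$ are algebraically
independent. The path
\[
\sigma\longrightarrow(\sigma_1',\sigma_2,\sigma_3)\longrightarrow
(\sigma_1',\sigma_2',\sigma_3)\longrightarrow\sigma'
\]
consists of three generic segments in $U$. Each lies in a diamond by
Lemma~\ref{segment}, and all three diamonds equal $D_f$ by Lemma~\ref{disjoint}.
Such points $\sigma'$ are dense in $U$, and $D_f$ is closed. Hence
$U\subset D_f$, and so $U\cap Z=\emptyset$.

Finally, let $\sigma\in Z_0$. By (ii) and Lemma~\ref{dual} (1), the number
$\varepsilon(\Delta_\sigma)$ is the square root of (\ref{area}). By (i), the field
$\qq(\sigma_1,\sigma_2,\sigma_3)$ is a rational function field, in which
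(\ref{area}) is not a square.
\qed

\begin{Remark}
Suppose that $\Delta_\sigma$ has a non-positive curve $f$. For any irreducible
$g$ not associated with $f$, inequality (\ref{bezout}) and the circumscribed
triangle of $N(f)$ give
\[
m(f)m(g)\le
\frac{(N(f).\Delta_\sigma)\,(N(g).\Delta_\sigma)}{(\Delta_\sigma.\Delta_\sigma)} .
\]
So $g$ is not negative, and
$\varepsilon(\Delta_\sigma)=(N(f).\Delta_\sigma)/m(f)$ belongs to
$\qq(\sigma_1,\sigma_2,\sigma_3)$. Thus the maximality in Theorem~\ref{main1}
cannot be detected by a curve of self-intersection $0$ in any characteristic,
in contrast with the examples of \cite{Non}.
\end{Remark}

\section{An inequality from Bergman kernels}\label{sec4}

In this section we work over $\cc$, and $\omega$ is a primitive cube root of
unity. We need the following case of Theorem~1.1 in Berndtsson~\cite{Be}.

\begin{Theorem}[Berndtsson]\label{bern}
Let $\Omega\subset\cc$ be a domain and $\varphi(s,\zeta)$ a plurisubharmonic
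function on $\Omega\times\cc^n$. Let $B_s(\zeta)$ be the supremum of
$|F(\zeta)|^2$ over all entire functions $F$ on $\cc^n$ with
$\int_{\cc^n}|F|^2e^{-\varphi(s,\cdot)}\le1$. Then $\log B_s(\zeta)$ is
plurisubharmonic on $\Omega\times\cc^n$, or identically $-\infty$.
\end{Theorem}

\begin{Proposition}\label{key}
Let $n\ge2$ be an integer. Let $0\le\gamma\le1$ and
$0\le\alpha_0,\alpha_1,\alpha_2,\alpha_3<1$ be real numbers such that
\[
\alpha_0+\alpha_1+\alpha_2+\alpha_3=3+\gamma(n-1).
\]
For $j=1,2,3$, put
\[
g_j(k)=(\alpha_0+\alpha_j-1)k-\gamma\binom{k}{2}.
\]
Let $\Phi\in\cc[s,t]$ have degree $h$ in $s$ and degree $n$ in $t$. Let
$\lambda_j$ be a real number such that $l+g_j(k)\ge\lambda_j$ for every term
$(s-\omega^j)^l(t-\omega^j)^k$ occurring in the expansion of $\Phi$ at
$(\omega^j,\omega^j)$. Then
\[
\lambda_1+\lambda_2+\lambda_3\le h+\alpha_0n .
\]
\end{Proposition}

\begin{proof}
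Put $\Omega=\cc\setminus\{1,\omega,\omega^2\}$. For $\zeta\in\cc^n$, let
$Q_\zeta=t^n+\zeta_1t^{n-1}+\cdots+\zeta_n$. The function
\[
\varphi(s,\zeta)=2\alpha_0\log|Q_\zeta(s)|
+2\sum_{j=1}^3\alpha_j\log|Q_\zeta(\omega^j)|
+(1-\gamma)\log|\operatorname{Disc}Q_\zeta|
\]
is plurisubharmonic. Use the roots $t_1,\dots,t_n$ of $Q_\zeta$ as coordinates.
The real Jacobian is $|\operatorname{Disc}Q_\zeta|$, so the measure with density
$e^{-\varphi(s,\cdot)}$ pulls back to the measure with density
\begin{equation}\label{density}
\prod_{i=1}^n\Bigl(|t_i-s|^{-2\alpha_0}\prod_{j=1}^3|t_i-\omega^j|^{-2\alpha_j}\Bigr)
\prod_{i<i'}|t_i-t_{i'}|^{2\gamma}.
\end{equation}

We first determine the square integrable entire functions, for $s\in\Omega$. As a
function of one variable $t_i$, the density (\ref{density}) is comparable to
$|t_i|^{-6}$ near infinity. By Fubini's theorem, a square integrable entire
function has degree at most $1$ in each $t_i$. Being symmetric, it is an affine
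linear function of $\zeta$. Conversely, an affine linear function $F$ satisfies
$|F|^2\le C\prod_i(1+|t_i|^2)$. Since
$|t_i-t_{i'}|^2\le(1+|t_i|^2)(1+|t_{i'}|^2)$, the product of $|F|^2$ and
(\ref{density}) is bounded by a product of functions of one variable. Each factor
is $O(|t_i|^{-4})$ at infinity, and is locally integrable because all
$\alpha_j<1$. So $F$ is square integrable.

Thus the square integrable entire functions are the functions
$\zeta\mapsto L(Q_\zeta)$, where $L$ is a linear form on the space of polynomials
in $t$ of degree at most $n$. Let $\|L\|_s$ be the $L^2$-norm of this function,
and put
\[
\psi(s)=\log\sup_{L\neq0}\frac{|L(\Phi(s,\cdot))|}{\|L\|_s}.
\]
Let $\phi(s)$ be the coefficient of $t^n$ in $\Phi$. Where $\phi(s)\neq0$, we can
write $\Phi(s,\cdot)=\phi(s)Q_{\zeta(s)}$ with $\zeta(s)$ holomorphic, and
\[
\psi(s)=\log|\phi(s)|+\tfrac12\log B_s(\zeta(s)).
\]
By Theorem~\ref{bern}, the function $\psi$ is finite and subharmonic outside a
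finite subset of $\cc$.

Next we bound $\psi$ from above. Fix pairwise disjoint closed discs
$U_1,\dots,U_n\subset\cc\setminus\{0\}$, and a norm $|L|$ on the space of linear
forms. Below, $C$ denotes a positive constant independent of $s$ and $L$.
Restricting the integral to $U_1\times\cdots\times U_n$, we get
$|L|\le C(1+|s|)^{\alpha_0n}\|L\|_s$. Therefore
\begin{equation}\label{atinfinity}
\psi(s)\le(h+\alpha_0n)\log(1+|s|)+C .
\end{equation}

Now fix $j$, and let $r=|s-\omega^j|$ be small. Put $L_k=L((t-\omega^j)^k)$. For
$0\le k\le n$, restrict the integral to the region
\[
t_i=\omega^j+ry_i\quad(i\le k),\qquad t_i=\omega^j+y_i\quad(i>k),
\]
where $y_i\in U_i$ for all $i$. On this region, $|t_i-s|$ and $|t_i-\omega^j|$ are
at most $Cr$ for $i\le k$. We also have $|t_i-t_{i'}|\ge r/C$ for $i<i'\le k$,
and $|t_i-t_{i'}|\ge1/C$ for the other pairs. The remaining distances in
(\ref{density}) are bounded from above. Taking the Jacobian $r^{2k}$ into account,
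we see that the density in the variables $y_i$ is at least $r^{-2g_j(k)}/C$.

The function $L(\prod_i(t-t_i))$ is a polynomial of degree at most $1$ in each
$y_i$, and its coefficient of $y_{k+1}\cdots y_n$ is $\pm L_k$. Since all norms
on the space of such polynomials are equivalent, we obtain
\[
|L_k|\le C\,r^{g_j(k)}\,\|L\|_s .
\]
Expanding $\Phi$ at $(\omega^j,\omega^j)$ and using the assumption, we get
$|L(\Phi(s,\cdot))|\le Cr^{\lambda_j}\|L\|_s$. That is,
\begin{equation}\label{atroots}
\psi(s)\le\lambda_j\log|s-\omega^j|+C\quad\mbox{near $\omega^j$.}
\end{equation}

By (\ref{atinfinity}) and (\ref{atroots}), the function
$\psi(s)-\sum_j\lambda_j\log|s-\omega^j|$ is locally bounded from above on $\cc$.
So it extends to a subharmonic function on $\cc$, which is not identically
$-\infty$. If $\sum_j\lambda_j>h+\alpha_0n$, it tends to $-\infty$ at infinity by
(\ref{atinfinity}). This contradicts the maximum principle.
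\end{proof}

\section{Proof of Theorem~\ref{main2}}\label{sec5}

We keep the notation of the introduction, and assume (\ref{range}).

\begin{Lemma}\label{volume}
We have $(H.H)=(1+\beta)^2$.
\end{Lemma}

\begin{proof}
In the plane $u_1+u_2+u_3=1+2\beta$, the inequalities $0\le u_i\le1+\beta$ define
a hexagon. Twice its area is $(1+2\beta)^2-3\beta^2$. We obtain $H$ by removing
the three sets
\[
R_i=\{u\mid\beta\le u_{i+1}\le1+\beta,\ \ 0\le u_i<G_i(u_{i+1}-\beta)\}.
\]
On $R_i$ we have $u_i<\tau_i<\beta\le u_{i+1}$. Hence these sets are contained in
the hexagon and are pairwise disjoint. Moreover,
$2|R_i|=2\int_0^1G_i=\tau_i-\kappa/6$. The sum of these three numbers is $2\beta$.
So $(H.H)=(1+2\beta)^2-3\beta^2-2\beta=(1+\beta)^2$.
\end{proof}

\noindent
{\it Proof of Theorem~\ref{main2}.}
By Lemmas~\ref{dual} and \ref{volume}, it is enough to derive a contradiction from
the existence of a positive integer $\rho$ and $f\neq0$ such that
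\[
N(f)\subset\rho H,\qquad m(f)=\rho(1+\beta+\theta),\qquad\theta>0 .
\]
The coefficients of $f$ generate a field which embeds in $\cc$. So we may assume
$K=\cc$.

Let $n$ be a large multiple of $\rho$. In what follows, $O(1)$ denotes a quantity
bounded independently of $n$. Put
\[
\delta=\lceil n(1+2\beta)\rceil,\qquad M=\lceil n(1+\beta)\rceil+1,\qquad
m=n(1+\beta+\theta),
\]
and
\[
F(X_1,X_2,X_3)=X_3^{\delta}\,f(X_1/X_3,X_2/X_3)^{n/\rho}.
\]
This is a form of degree $\delta$ with multiplicity $m$ at $(1:1:1)$. Each exponent
$u$ of $F$ lies within distance $1$ of $nH\subset\rr^3$, and satisfies
$0\le u_i\le M$.

Substitute
\[
X_i=\frac{s-\omega^{i+1}}{t-\omega^i}\qquad(i=1,2,3).
\]
At $(s,t)=(\omega,\omega)$, the functions $X_3/X_2$ and $X_2/X_1$ are local
coordinates. Hence $F$ remains non-zero after the substitution. On the line
$s=\omega t$, all $X_i$ are equal to $\omega$. Therefore
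\[
\Phi_0=(s-\omega t)^{-m}\,F(X_1,X_2,X_3)\prod_{i=1}^3(t-\omega^i)^M
\]
is a non-zero polynomial in $s$ and $t$. Its degree $h$ in $s$ satisfies
\[
h\le\delta-m=n(\beta-\theta)+O(1).
\]
Its degree in $t$ is at most $3M-\delta-m=n(1-\theta)+O(1)$, which is less than
$n$. Multiplying $\Phi_0$ by a power of $t$, we obtain a polynomial $\Phi$ of
degree exactly $n$ in $t$.

We apply Proposition~\ref{key} with
\[
\gamma=\frac{\kappa}{n-1},\qquad\alpha_0=\beta+\frac{\kappa}{2},\qquad
\alpha_{j}=1+\tau_{j-1}-\beta\quad(j=1,2,3),
\]
where $\tau_0=\tau_3$. By (\ref{range}), all four numbers $\alpha_j$ lie in $[0,1)$,
and their sum is $3+\kappa$. Fix $j$ and put $i=j-1$. For $0\le k\le n$ and
$\xi=k/n$, we have
\[
g_j(k)=n\Bigl(\bigl(\tau_i+\tfrac{\kappa}{2}\bigr)\xi-\tfrac{\kappa}{2}\xi^2\Bigr)+O(1)
=n\bigl(\tau_i-G_i(1-\xi)\bigr)+O(1).
\]

The function $s-\omega t$ is a unit at $(\omega^j,\omega^j)$. So, in the local ring
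at this point, $\Phi$ belongs to the ideal generated by the elements
\[
(s-\omega^j)^{u_i}(t-\omega^j)^{M-u_j},
\]
where $u$ runs over the exponents of $F$. Suppose that
$(s-\omega^j)^l(t-\omega^j)^k$ occurs in $\Phi$. Then $l\ge u_i$ and $k\ge M-u_j$
for some such $u$. The second inequality gives $u_j/n-\beta\ge1-\xi$. Since $G_i$
is non-decreasing and Lipschitz on bounded sets, the definition of $H$ gives
\[
l\ge u_i\ge nG_i(1-\xi)+O(1).
\]
Hence $l+g_j(k)\ge n\tau_i+O(1)$, uniformly in $k$ and $l$.

Proposition~\ref{key} now yields
\[
n(\tau_1+\tau_2+\tau_3)\le n(\beta-\theta)+n\Bigl(\beta+\frac{\kappa}{2}\Bigr)+O(1).
\]
Since $\tau_1+\tau_2+\tau_3=2\beta+\kappa/2$, this says $n\theta\le O(1)$, which is
false for large $n$.
\qed

\section{Space monomial primes and an example in positive characteristic}\label{sec6}

In this section, $\kappa=0$ and $\tau_i>0$ for all $i$. Consider the triangle
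\[
T=\{u\mid u_1+u_2+u_3=1+2\beta,\ \ u_i\ge\tau_i(u_{i+1}-\beta)\ \ (i=1,2,3)\}.
\]

\begin{Lemma}\label{triangle}
We have $H\subset T$ and $(T.T)\le(1+\beta)(1+\beta+\beta^2)$.
\end{Lemma}

\begin{proof}
The inclusion is clear. If $u\in T$ and $u_i<0$, then $u_{i+1}<\beta$, and so
$u_{i+2}>1+\beta$. Hence $T\setminus H$ is covered by the three sets
$T\cap\{u_{i+1}\ge1+\beta\}$. On such a set, write $u_{i+1}=1+\beta+\eta$. The
inequalities for $u_i$ and $u_{i-1}$ become
\[
\tau_i(1+\eta)\le u_i\le\beta-\frac{\eta}{1+\tau_{i-1}} .
\]
With $\eta\ge0$, they define a triangle of base $\beta-\tau_i$ and height at most
$(\beta-\tau_i)(1+\beta)$. The positive numbers $\beta-\tau_i$ have sum $\beta$.
By Lemma~\ref{volume}, we get $(T.T)\le(1+\beta)^2+(1+\beta)\beta^2$.
\end{proof}

\noindent
{\it Proof of Corollary~\ref{cor}.}
Put $\tau_i=r_{i+1}/s_{i+1}$. Then (\ref{range}) holds with $\kappa=0$. The Laurent
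monomials
\[
X_1=y^{s_2}/x^{r_1},\qquad X_2=z^{s_3}/y^{r_2},\qquad X_3=x^{s_1}/z^{r_3}
\]
have the same degree. Put $v=X_1/X_3$ and $w=X_2/X_3$. After inverting $xyz$, the
ideal $\gp$ is generated by $v-1$ and $w-1$. So $v$ and $w$ form a basis of the
group of Laurent monomials of degree $0$.

Divide a non-zero element of $[\gp^{(n)}]_d$ by a monomial of degree $d$. We obtain
$f\in K[v^{\pm1},w^{\pm1}]$ with $m(f)\ge n$. The polygon $N(f)$ lies in the
triangle $T_d$ of $\mathcal{O}_{\pp(a,b,c)}(d)$, which is defined by non-negativity
of the exponents of $x$, $y$, $z$ and satisfies $(T_d.T_d)=d^2/abc$. Since
\[
X_1^{u_1}X_2^{u_2}X_3^{u_3}
=x^{s_1u_3-r_1u_1}\,y^{s_2u_1-r_2u_2}\,z^{s_3u_2-r_3u_3},
\]
the triangles $T_d$ and $T$ have the same outer normal vectors. By
Theorem~\ref{main2},
\[
n(1+\beta)\le(N(f).H)\le(T_d.T)=\frac{d}{\sqrt{abc}}\sqrt{(T.T)} .
\]
The assertion follows from Lemma~\ref{triangle}.
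\qed

\begin{Example}\label{singer}
Let $K$ be of characteristic $p>0$, and let $q>1$ be a power of $p$. Put
$\tau_1=\tau_2=\tau_3=1/q$. Then $\beta=3/(2q)$, and (\ref{range}) holds. Consider
\[
F=\sum_{i=1}^3X_i^q\,X_{i-1}(X_i-X_{i+1}).
\]
Since $\sum_iX_{i-1}(X_i-X_{i+1})=0$, we may replace $X_i^q$ by $(X_i-X_1)^q$ in
this sum. So $f=F(v,w,1)$ satisfies $m(f)\ge q+1$.

The polygon $N(f)$ is the triangle defined by $qu_i-u_{i+1}\ge-1$ in the plane
$u_1+u_2+u_3=q+2$, and $(N(f).N(f))=q^2+q+1$. The triangle $T$ is homothetic to it
with ratio
\[
\frac{(q-1)(1+2\beta)+3\beta}{q^2+q+1}=\frac{q+2+\beta}{q^2+q+1}.
\]
Therefore
\[
(N(f).H)\le(N(f).T)=q+2+\beta<q+\tfrac52+\beta=(q+1)(1+\beta),
\]
and so $\varepsilon(H)<1+\beta$. For $q=2$, this is, up to a change of monomial
coordinates, the curve of multiplicity $3$ used in \cite{Non}.
\end{Example}

\begin{thebibliography}{99}

\bibitem{Be} B. Berndtsson, {\em Subharmonicity properties of the Bergman kernel and
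some other functions associated to pseudoconvex domains}, Ann. Inst. Fourier
{\bf 56} (2006), 1633--1662.

\bibitem{Cu} S. D. Cutkosky, {\em Symbolic algebras of monomial primes}, J. Reine
Angew. Math. {\bf 416} (1991), 71--89.

\bibitem{CK} S. D. Cutkosky and K. Kurano, {\em Asymptotic regularity of powers of
ideals of points in a weighted projective plane}, Kyoto J. Math. {\bf 51} (2011),
25--45.

\bibitem{Geo} J. Gonz\'alez-Anaya, J. L. Gonz\'alez and K. Karu, {\em The geography of
negative curves}, arXiv:2104.03950.

\bibitem{Non} J. Gonz\'alez-Anaya, J. L. Gonz\'alez and K. Karu, {\em Non-existence of
negative curves}, arXiv:2110.13333.

\bibitem{Her} J. Herzog, {\em Generators and relations of abelian semigroups and
semigroup rings}, Manuscripta Math. {\bf 3} (1970), 175--193.

\bibitem{IK} T. Inagawa and K. Kurano, {\em Some necessary and sufficient condition for
finite generation of symbolic Rees rings}, arXiv:2204.01889.

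\bibitem{KM} K. Kurano and N. Matsuoka, {\em On finite generation of symbolic Rees rings
of space monomial curves and existence of negative curves}, arXiv:0801.3896.

\bibitem{KN} K. Kurano and K. Nishida, {\em Infinitely generated symbolic Rees rings of
space monomial curves having negative curves}, arXiv:1705.09865.

\bibitem{LU} A. Laface and L. Ugaglia, {\em Irrational Seshadri constants from dihedral
orbits}, arXiv:2609.26521.

\bibitem{Lo} E. Looijenga, {\em Unitarity of $SL(2)$-conformal blocks in genus zero},
J. Geom. Phys. {\bf 59} (2009), 654--662.

\bibitem{OAI} OpenAI, {\em Nagata's conjecture for plane curves}, preprint (2026),
{\tt github.com/openai/math}.

\bibitem{Ra} T. R. Ramadas, {\em The ``Harder-Narasimhan trace'' and unitarity of the
KZ/Hitchin connection: genus $0$}, Ann. of Math. {\bf 169} (2009), 1--39.

\bibitem{Si} W. Sierpi\'nski, {\em Un th\'eor\`eme sur les continus}, T\^ohoku Math. J.
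{\bf 13} (1918), 300--303.

\bibitem{Te} J. Tevelev, {\em On OpenAI's proof of the Nagata conjecture},
arXiv:2610.30050.

\end{thebibliography}

\end{document}
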